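\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\CP{\mathbb{CP}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{LeBrun's Einstein-Maxwell Metrics\\ in Page's Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that every K\"ahler class on a Hirzebruch surface contains a
K\"ahler metric conformal to an Einstein-Maxwell metric. We give a short
proof, using area along the fibers of the Einstein-Maxwell metric itself as
the radial coordinate. The field equations then prescribe the second
derivative of one function, and a reflection symmetry removes the only
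obstruction to solving them. The same calculation yields the uniqueness and
bifurcation of the ${\mathbf U}(2)$-invariant solutions, and locates the Page
metric among them.
\end{abstract}

A Riemannian metric $h$ on an oriented $4$-manifold is called
{\em Einstein-Maxwell} if some $2$-form $F$ satisfies
\begin{equation}\label{em}
dF=0,\qquad d\star F=0,\qquad [\,r+F\circ F\,]_0=0 .
\end{equation}
Here $r$ is the Ricci tensor, $(F\circ F)_{jk}={F_j}^\ell F_{\ell k}$, and
$[~]_0$ means trace-free part. One example is Page's Einstein metric
\cite{page} on $\CP_2\#\overline{\CP}_2$, which is conformally K\"ahler
\cite{derd}. LeBrun \cite{leb} discovered that it belongs to a large family of
conformally K\"ahler solutions on the Hirzebruch surfaces
$\Sigma_k=\mathbb P(\mathcal O\oplus\mathcal O(k))$. Our purpose is to give a
simpler proof of his theorem \cite[Theorems A and D]{leb}:

\begin{main}\label{exist}
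Every K\"ahler class on every Hirzebruch surface $\Sigma_k$ contains a
K\"ahler metric $g$ conformal to an Einstein-Maxwell metric $h$. If $k\geq1$,
and in particular on the one-point blow-up $\Sigma_1$ of $\CP_2$, one can take
$h$ to be ${\mathbf U}(2)$-invariant and non-K\"ahler.
\end{main}

The argument also recovers the companion results of \cite{leb}. To state
them, let $k\geq 1$, let $\mathcal C_\pm\subset\Sigma_k$ be the standard
sections with $\mathcal C_\pm^2=\pm k$, and for a K\"ahler class $\Omega$ put
$$u=\Omega(\mathcal C_+),\qquad v=\Omega(\mathcal C_-).$$
On $\Sigma_1$ these are the areas of a line and of the exceptional curve. By a
{\em symmetric solution in $\Omega$} we mean a pair $(g,h)$, where $g$ is a
K\"ahler metric in $\Omega$ and $h$ is a conformally related Einstein-Maxwell
metric admitting an isometric ${\mathbf U}(2)$-action with finite kernel. We
count such pairs up to complex automorphisms and constant rescalings of $h$.

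\begin{main}\label{count}
If $k\geq2$, or if $k=1$ and $u/v\leq9$, there is exactly one symmetric
solution in $\Omega$. If $k=1$ and $u/v>9$, there are exactly three. Two of
these have the same $g$, and their metrics $h$ differ by an
orientation-reversing isometry; the third has a different $g$.
\end{main}

This is \cite[Theorem B]{leb}, together with the uniqueness clause of
\cite[Theorem D]{leb}. The April 2015 version of \cite{leb} speaks of three
distinct K\"ahler metrics. Koca and T{\o}nnesen-Friedman \cite[\S3.2]{ktf}
noticed that two of them coincide, and we have stated the result accordingly.
Only one metric in the whole collection is Einstein \cite[Theorem C]{leb}:

\begin{main}\label{einstein}
Let $m=\frac12\big[(1+\sqrt2)^{1/3}-(1+\sqrt2)^{-1/3}\big]$. If $k=1$ and
$$u/v=m^{-1/2}+2\sqrt{m^{1/2}-m^2}\approx3.18393,$$
then the metric $h$ of the symmetric solution is Page's metric, up to scale.
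No other symmetric solution with $k\geq1$ is Bach-flat, and so no other is
conformally Einstein.
\end{main}

Finally, for a compact oriented $4$-manifold $M$ and $\Omega\in H^2(M,\RR)$
with $\Omega^2>0$, let $\mathscr M_\Omega$ be the space of solutions $(h,F)$
of \eqref{em} whose self-dual part $F^+$ lies in $\Omega$, modulo rescalings
of $h$ and diffeomorphisms acting trivially on $H^2$. Varying $k$ within a
parity class gives \cite[Theorem E]{leb}:

\begin{main}\label{moduli}
If $M$ is $S^2\times S^2$ or $\CP_2\#\overline{\CP}_2$, and $N$ is any positive
integer, then some $\mathscr M_\Omega$ has at least $N$ connected components.
\end{main}

Both the original proof of Theorem \ref{exist} and the shorter one in
\cite{ktf} start from the K\"ahler metric. They invoke the theorem
\cite{acg,leb14} that $f^{-2}g$ is Einstein-Maxwell whenever $f$ is a Killing
potential and $f^{-2}g$ has constant scalar curvature. One must then solve an
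equation of Euler type, eliminate its constants, factor the resulting
polynomial condition, and check by a further calculation that the metric is
positive. The theory of weighted extremal metrics \cite{amt} leads to the same
polynomial condition \cite[\S3.2]{twins}.

We start from $h$ instead. The Maxwell field can then be written down
directly, and the field equations become $P''=2K-sw$, with $w$ quadratic and
$K$, $s$ constant. The boundary conditions leave a single constraint, which
arrives already factored and holds automatically when $w$ is even. Positivity
is visible from the formula for $P$. The proof of Theorem \ref{exist}, which
ends in \S\ref{global}, thus needs only the textbook formulas for the
curvature of a family of parallel hypersurfaces.

The coordinates are not new. They are those of Page \cite{page}, and the local
solutions of \S\ref{local} are Riemannian forms of the charged
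Taub-NUT-de~Sitter metrics \cite{brill,carter}. Pairs of oppositely oriented
K\"ahler forms, like the one used here, are studied in \cite{acg}. The
reflection symmetry was found by LeBrun \cite{leb} as a consequence of his
classification. Our contribution is to take these facts as the starting point.

\section{Preliminaries}\label{prelim}

Fix $k\geq1$, and view $\Sigma_k$ as the line bundle $\mathcal O(-k)$, with
zero section $\mathcal C_-$, completed by a section $\mathcal C_+$ at
infinity. The group ${\mathbf U}(2)$ acts in the standard way. Let $e^\tau$ be
the invariant fiber norm and $\theta$ the connection form, of period $2\pi$ on
the fibers, so that $d\tau+i\theta=2\partial\tau$ has type $(1,0)$. If
$\check g$ is the round metric of curvature $K>0$ on the base, and
$\check\omega$ is its area form, then
$$d\theta=n\,\check\omega,\qquad\text{where }\ n:=kK/2 .$$
We first recall the usual momentum description of invariant metrics (compare
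\cite{hs}). It does not require the K\"ahler condition.

\begin{lem}\label{normal}
Up to scale and dilation of the fibers, the ${\mathbf U}(2)$-invariant
Hermitian metrics on $\Sigma_k$ are exactly the metrics
\begin{equation}\label{ansatz}
h=\frac{dx^2}{V}+V\theta^2+w\,\check g,\qquad \tau=\int_0^x\frac{dx}{V},
\end{equation}
where $K>0$ is arbitrary, and $V,w\in C^\infty[-1,1]$ satisfy $w>0$, $w(0)=1$,
and
\begin{equation}\label{ends}
V>0\ \text{ on }(-1,1),\qquad V(\pm1)=0,\qquad V'(\pm1)=\mp2 .
\end{equation}
\end{lem}

\begin{proof}
The stabilizer of a point outside $\mathcal C_\pm$ fixes the fiber through that
point and rotates the horizontal plane. An invariant Hermitian metric
therefore has the form $V(d\tau^2+\theta^2)+w\check g$, with $V$ and $w$
functions of $\tau$. Scale it so that the fibers have area $4\pi$, and define
$x\in[-1,1]$ by $dx=V\,d\tau$. A dilation puts $x=0$ at $\tau=0$, and we choose
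$K$ to make $w=1$ there.

Let $R=e^{2\tau}$. The tensor $R(d\tau^2+\theta^2)$ is smooth across
$\mathcal C_-$ and Euclidean on the fibers. So $h$ extends across
$\mathcal C_-$ iff $V/R$ and $w$ are smooth positive functions of $R$ at
$R=0$. In that case $dx/dR=V/(2R)$ shows that $x$ can replace $R$ as a
coordinate, and that $V'(-1)=2$. Conversely, \eqref{ends} makes
$2/V-1/(1+x)$ smooth at $x=-1$. Then $R/(1+x)$ is smooth and positive there,
and so is $V/R$. At $\mathcal C_+$, use $1/R$ in place of $R$.
\end{proof}

Let $e^0=dx/\sqrt V$, $e^1=\sqrt V\theta$, $e^2$, $e^3$ be an oriented
orthonormal coframe.

\begin{lem}\label{ricci}
The Ricci tensor of \eqref{ansatz} is diagonal in this coframe, with entries
\begin{align*}
r_0&=-\frac{(wV')'}{2w}+\frac{(w'^2-2ww'')V}{2w^2},\\
r_1&=-\frac{(wV')'}{2w}+\frac{n^2V}{2w^2},\\
r_2=r_3&=-\frac{(w'V)'}{2w}-\frac{n^2V}{2w^2}+\frac Kw .
\end{align*}
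\end{lem}

\begin{proof}
The stabilizer rotates the $e^2e^3$-plane. Complex conjugation is an isometry
which fixes a point of each orbit, preserves $e^0$, and reverses $e^1$. Hence
$r$ is diagonal.

The orbits are parallel hypersurfaces, with unit normal
$\nu=\sqrt V\partial_x$ and principal curvatures $\kappa_1=V'/(2\sqrt V)$ and
$\kappa_2=\kappa_3=\sqrt V\,w'/(2w)$. They are locally Berger spheres, with
Ricci eigenvalues $\hat r_1=n^2V/(2w^2)$ and
$\hat r_2=\hat r_3=K/w-\hat r_1$; see \cite[Chapter 9]{bes}. Now substitute
into the Riccati and Gauss equations
$$r_0=-\sum_i(\nu\kappa_i+\kappa_i^2),\qquad
r_j=\hat r_j-\nu\kappa_j-\kappa_j\sum_i\kappa_i
=\hat r_j-\frac{(w\sqrt V\kappa_j)'}{w},$$
where $i,j\in\{1,2,3\}$.
\end{proof}

\section{Reduction of the Equations}\label{local}

\begin{prop}\label{reduce}
The metric \eqref{ansatz} on $\Sigma_k$ is Einstein-Maxwell iff there are real
constants $\alpha,\beta,s$ such that $w$ and $P:=wV$ satisfy
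\begin{gather}
w=(1+\alpha x)(1-\beta x),\qquad \alpha+\beta=n,\label{quad}\\
P''=2K-sw.\label{ode}
\end{gather}
In that case $s$ is the scalar curvature of $h$, and $(1-\beta x)^{-2}h$ is
K\"ahler.
\end{prop}

\begin{proof}
A connected group of isometries of a compact manifold fixes every harmonic
form. A Maxwell field is therefore invariant, and so has the form
$F=f_1\,e^0\wedge e^1+f_2\,e^2\wedge e^3$. For such a form
$F\circ F=-\mathrm{diag}(f_1^2,f_1^2,f_2^2,f_2^2)$, and the last equation of
\eqref{em} reads
\begin{equation}\label{two}
r_0=r_1,\qquad r_1-r_2=f_1^2-f_2^2 .
\end{equation}
By Lemma \ref{ricci}, the first condition is $w'^2-2ww''=n^2$, whose derivative
gives $w'''=0$. It thus says that $w=1+w_1x+w_2x^2$ with $w_1^2-4w_2=n^2$. This
is \eqref{quad}, with $\alpha,\beta=(n\pm w_1)/2$.

Now assume \eqref{quad}, and write $p=1+\alpha x$ and $q=1-\beta x$. Since
$p'q-pq'=n$, the smooth forms
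$$\omega_+=\frac{dx\wedge\theta+w\check\omega}{q^2},\qquad
\omega_-=\frac{dx\wedge\theta-w\check\omega}{p^2}$$
equal $\frac1n d\big(\frac pq\theta\big)$ and
$-\frac1n d\big(\frac qp\theta\big)$ away from $\mathcal C_\pm$, and so are
closed. In particular $q^{-2}h$ is K\"ahler, with K\"ahler form $\omega_+$. The
forms $\omega_+$ and $\omega_-$ are non-degenerate, and are respectively
self-dual and anti-self-dual. Hence $F=c_+\omega_++c_-\omega_-$ is closed and
co-closed iff $c_\pm$ are constant. As $f_1^2-f_2^2=4c_+c_-/w^2$, the second
condition of \eqref{two} can be met iff
$$Q:=w^2(r_1-r_2)$$
is constant, and then $F=\omega_++\frac14Q\,\omega_-$ will do.

Let $s=2(r_1+r_2)$ be the scalar curvature, for now a function of $x$. Lemma
\ref{ricci}, with $n^2=w'^2-2ww''$, gives
\begin{equation}\label{charge}
sw=2K-P'',\qquad
Q=\tfrac12sw^2-2w^2r_2=\tfrac12sw^2-2Kw+P'w'-Pw''.
\end{equation}
It follows that $Q'=\frac12s'w^2$. So $Q$ is constant iff $s$ is, which is
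\eqref{ode}.
\end{proof}

\section{Solutions on Hirzebruch Surfaces}\label{global}

It remains to impose the boundary conditions. Let
$$\ell(x)=1-\alpha\beta+(\alpha-\beta)x$$
be the affine function that agrees with $w$ at $x=\pm1$.

\begin{prop}\label{list}
Up to scale and dilation of the fibers, the ${\mathbf U}(2)$-invariant Hermitian
Einstein-Maxwell metrics on $\Sigma_k$ are the metrics $h_{\alpha,\beta}$
given by \eqref{ansatz}, \eqref{quad} and
\begin{equation}\label{answer}
wV=P=(1-x^2)\Big[\ell+\frac{s\alpha\beta}{12}(1-x^2)\Big],\qquad
s=6\,\frac{K+1-\alpha\beta}{3-\alpha\beta},
\end{equation}
where $K=2(\alpha+\beta)/k$, and where $\alpha,\beta\in(0,1)$ satisfy
$$\alpha=\beta\qquad\text{or}\qquad\alpha+\beta=k .$$
\end{prop}

\begin{proof}
In \eqref{quad}, the conditions $w>0$ and $K>0$ mean that
$|\alpha|,|\beta|<1$ and $\alpha+\beta>0$. A solution of \eqref{ode} is a
polynomial of degree at most four. The boundary conditions in \eqref{ends} are
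$P(\pm1)=0$ and $P'(\pm1)=\mp2w(\pm1)$, so they say that
$$P=(1-x^2)\,\ell+B(1-x^2)^2$$
for a constant $B$. The coefficients of $x^2$, $1$ and $x$ in \eqref{ode} give,
respectively,
$$12B=s\alpha\beta,\qquad 2K+2(1-\alpha\beta)+4B=s,\qquad
(s-6)(\alpha-\beta)=0 .$$
The first two equations are \eqref{answer}. They show that $s=6$ iff $K=2$, so
the third says that $\alpha=\beta$ or $\alpha+\beta=k$. In either case
$\alpha$, $\beta$ and $s$ are positive. So is $\ell$ on $[-1,1]$, since it is
positive at the endpoints. Hence $P>0$ on $(-1,1)$.
\end{proof}

The K\"ahler form $\omega_+$ restricts to $(p/q)\check\omega$ on
$\mathcal C_\pm=\{x=\pm1\}$, so its class has
\begin{equation}\label{ratio}
\frac uv=\frac{(1+\alpha)(1+\beta)}{(1-\alpha)(1-\beta)} .
\end{equation}
Any K\"ahler class $\Omega$ is determined by $u$ and $v$. It has $u>v>0$,
because $\mathcal C_+-\mathcal C_-$ is $k$ times the fiber class $\mathcal F$.
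Taking
$$\alpha=\beta=a:=\frac{\sqrt u-\sqrt v}{\sqrt u+\sqrt v}\in(0,1),$$
we conclude that a constant multiple of $(1-ax)^{-2}h_{a,a}$ is a K\"ahler
metric in $\Omega$. The metric $h_{a,a}$ itself is not K\"ahler for any complex
structure: its harmonic $2$-forms are spanned by $\omega_\pm$, and neither has
constant length.

Finally, every K\"ahler class on $\Sigma_0$ contains a product of round
spheres. Such a product solves \eqref{two} with $f_1$ and $f_2$ constant. This
completes the proof of Theorem \ref{exist}.

\section{Counting the Solutions}

Let $(g,h)$ be a symmetric solution on $\Sigma_k$, $k\geq1$. The K\"ahler form
of $g$ is closed and self-dual, hence $h$-harmonic. The given
${\mathbf U}(2)$-action therefore preserves it, and so is holomorphic. The
automorphism group $\CC^{k+1}\rtimes({\mathbf{GL}}(2,\CC)/\ZZ_k)$ of $\Sigma_k$
is connected, with maximal compact subgroup the standard
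${\mathbf U}(2)/\ZZ_k$. The image of our action is thus conjugate into this
subgroup, and by dimension onto it. So we may assume that
$h=h_{\alpha,\beta}$. Then $g$ is a constant multiple of $q^{-2}h$, and the
constant is fixed by $\Omega$.

By \eqref{ratio}, each class contains exactly one solution with $\alpha=\beta$.
A solution with $\alpha\neq\beta$ has $k=\alpha+\beta<2$. Hence $k=1$ and
$$\frac uv=1+\frac2{\alpha\beta}.$$
Here $\alpha\beta=\alpha(1-\alpha)$ ranges over $(0,\frac14)$, taking each
value twice. So there are two further solutions $h_{\alpha,\beta}$ and
$h_{\beta,\alpha}$ if $u/v>9$, and none otherwise. Since $x\mapsto-x$ exchanges
$\alpha$ and $\beta$ in \eqref{quad} and \eqref{answer}, these two are
interchanged by inversion $\tau\mapsto-\tau$ of the fibers in their unit
circles. This diffeomorphism reverses orientation.

The three solutions are distinct. Indeed, automorphisms preserve $\mathcal F$
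and $\mathcal C_-$, and the fibers always have $h$-area $4\pi$, so $s$ and the
$h$-area of $\mathcal C_-$ are invariants. The metrics $h_{\alpha,\beta}$ and
$h_{\beta,\alpha}$ have $s=6$ and $K=2$, but different values of $w(-1)$. The
metric $h_{a,a}$ has $s\neq6$, because $u/v>9$ forces $2a>1$.

To compare the K\"ahler metrics, normalize them as
$g_{\alpha,\beta}=(1-\beta^2)q^{-2}h_{\alpha,\beta}$, and set $y=(x-\beta)/q$.
Multiplication by $(1-\beta^2)q^{-2}$ turns $dx$, $1-x^2$ and $w$ into $dy$,
$1-y^2$ and $W:=1+\alpha\beta+(\alpha+\beta)y$, respectively. Since
$\ell=w-\alpha\beta(1-x^2)$, we obtain
$$g_{\alpha,\beta}=\frac{dy^2}U+U\theta^2+W\check g,\qquad
U=(1-y^2)\Big[1+\alpha\beta\Big(\frac s{12}-1\Big)\frac{1-y^2}W\Big],$$
with $dy=U\,d\tau$ and fibers of area $4\pi$. This expression is symmetric in
$\alpha$ and $\beta$, so $g_{\alpha,\beta}$ and $g_{\beta,\alpha}$ agree after
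a dilation of the fibers.

Next, $\Delta_h\varphi=-(P\varphi')'/w$ for functions of $x$. The conformal
change formula $s_{\varphi^2h}=\varphi^{-3}(6\Delta_h+s)\varphi$ therefore
gives the scalar curvature of $g=g_{\alpha,\beta}$ as
\begin{equation}\label{sg}
(1-\beta^2)\,s_g=sq^2-6\beta\,\frac{qP'+2\beta P}{w}.
\end{equation}
On $\mathcal C_-$ this becomes $s_g=6+(s-6)(1+\beta)/(1-\beta)$, which equals
$6$ iff $s=6$. So $g_{a,a}$ differs from the other K\"ahler metric, and Theorem
\ref{count} is proved.

\section{Components of the Moduli Space}

As in \cite{leb}, we separate components by applying Sard's theorem to the
values of
$$\mathfrak S(h)=\Vol(h)^{-1/2}\int_Ms\,d\mu .$$
We shorten that argument by using $F^-$ as a Lagrange multiplier, so that no
constraint is imposed on the metric.

\begin{prop}\label{sard}
$\mathfrak S$ is constant on each connected component of $\mathscr M_\Omega$.
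\end{prop}

\begin{proof}
Consider triples $(h,\phi,\psi)$, where $h$ is a metric of Sobolev class
$L^2_6$, and $\phi,\psi$ are closed $2$-forms of class $L^2_5$ with
$[\phi]=\Omega$ and $[\psi]\cdot\Omega=0$. On this Hilbert manifold define the
smooth function
$$\mathcal A(h,\phi,\psi)=\Vol(h)^{-1/2}\int_M
\big(s-2\langle\phi,\psi\rangle\big)\,d\mu .$$
Let $(h,F)$ solve \eqref{em} with $F^+\in\Omega$. Then $s$ is constant by the
contracted Bianchi identity, and $\mathring r+2F^+\circ F^-=0$, where
$\mathring r=[r]_0$. Since $\langle F^+,F^-\rangle=0$ pointwise,
$\mathcal A(h,F^+,F^-)=\mathfrak S(h)$, and the first variation of
$\mathcal A$ at this triple is $\Vol(h)^{-1/2}$ times
$$-\int\langle\mathring r+2F^+\circ F^-,\dot h\rangle\,d\mu
+2\int\dot\phi\wedge F^--2\int F^+\wedge\dot\psi=0 .$$
Thus each solution gives a critical point of $\mathcal A$. It also gives a zero
of the smooth $L^2_4$-valued map
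$$\mathscr E(h,\phi,\psi)=\big(r-\tfrac14\bar s\,h+\phi\circ\psi+\psi\circ\phi,\
d\star\phi,\ d\star\psi\big),$$
where $\bar s$ is the average of $s$.

Fix a smooth solution $(h_0,F_0)$. Ebin's slice theorem \cite{ebin} provides a
smooth submanifold $\mathscr S$ of metrics through $h_0$, whose tangent space
there consists of the divergence-free tensors. Every $h$ near $h_0$ is carried
into $\mathscr S$ by an $L^2_7$ diffeomorphism which tends to the identity as
$h\to h_0$. Restrict $\mathscr E$ to triples with $h\in\mathscr S$. Up to a
compact operator, its derivative at the chosen solution is
$$(\dot h,\dot\phi,\dot\psi)\longmapsto
\big(\tfrac12\nabla^*\nabla\dot h-\tfrac12\nabla d\tr\dot h,\
d\star\dot\phi,\ d\star\dot\psi\big).$$
The first entry has injective symbol
$\frac12\big(|\xi|^2\dot h+(\tr\dot h)\,\xi\otimes\xi\big)$, and
$\dot\phi,\dot\psi$ are closed. By elliptic estimates, the derivative has
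finite-dimensional kernel and closed range. Let $\Pi$ be the orthogonal
projection onto this range. By the implicit function theorem, the zeros of
$\Pi\circ\mathscr E$ near the chosen solution form a finite-dimensional smooth
manifold $\mathscr Y$.

Every solution near $(h_0,F_0)$ is carried by a diffeomorphism to a critical
point of $\mathcal A|_{\mathscr Y}$. By Sard's theorem, the values of
$\mathfrak S$ on these solutions form a null set. Countably many such
neighborhoods cover the space of solutions in the $C^\infty$ topology. So the
image of the continuous function $\mathfrak S$ on $\mathscr M_\Omega$ contains
no interval, and the claim follows.
\end{proof}

Now let $M$ be either of the two oriented $S^2$-bundles over $S^2$. Identify
each $\Sigma_k$ of the appropriate parity with $M$, preserving the orientation
and $\mathcal F$. The class $\mathcal C_++\mathcal C_-$ is then independent of
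$k$, being the only class of square zero whose product with $\mathcal F$ is
$2$. Put $\lambda=N+1$, and define $\Omega$ by
$$\Omega(\mathcal F)=1,\qquad\Omega(\mathcal C_++\mathcal C_-)=2\lambda .$$
On $\Sigma_k$ this class has $u=\lambda+k/2$ and $v=\lambda-k/2$. So each of
the $N$ values $k\in\{1,\dots,2N\}$ of the right parity gives a metric
$h_{a,a}$, and we can choose $c_\pm$ so that $F^+\in\Omega$. By \eqref{ratio},
$2a/(1+a^2)=k/(2\lambda)$. Hence $a$ increases strictly with $k$, and
$K=4a/k=(1+a^2)/\lambda$. As $\Vol(h)=(8\pi^2/K)\int_{-1}^1w\,dx$, formula
\eqref{answer} yields
$$\mathfrak S(h_{a,a})^2=192\pi^2\,\frac{(K+1-a^2)^2}{K(3-a^2)}
=\frac{192\pi^2}{\lambda}\cdot
\frac{[\lambda+1-(\lambda-1)a^2]^2}{4-(1-a^2)^2}.$$
In the last fraction, the numerator decreases and the denominator increases
with $a\in(0,1)$. Our $N$ solutions therefore have different values of
$\mathfrak S$, and Theorem \ref{moduli} follows from Proposition \ref{sard}.

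\section{Recovering the Page Metric}

By the definition of $Q$, the metric $h_{\alpha,\beta}$ is Einstein iff this
constant vanishes. We may evaluate the polynomial expression \eqref{charge} for
$Q$ at any convenient $x\in\RR$.

\begin{lem}\label{bach}
If $h_{\alpha,\beta}$ is Bach-flat, then it is Einstein.
\end{lem}

\begin{proof}
The K\"ahler metric $g=g_{\alpha,\beta}$ is then critical for
$\int|W_+|^2d\mu$, which equals $\frac1{24}\int s_g^2\,d\mu$ on K\"ahler
metrics \cite{derd}. So $g$ is extremal, and $\grad s_g$ is real holomorphic
\cite{calabi}. The same is true of $\grad y=\partial/\partial\tau$. Their ratio
$ds_g/dy$ is thus a real-valued holomorphic function, and hence a constant.

As a rational function of $x$, $s_g$ therefore has no pole at $x_0=-1/\alpha$,
where $q\neq0$. But $w(x_0)=0$, so \eqref{sg} forces $qP'+2\beta P$ to vanish at
$x_0$. At that point $w'=\alpha q$ and $w''=-2\alpha\beta$, and \eqref{charge}
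gives $Q=\alpha(qP'+2\beta P)|_{x_0}=0$.
\end{proof}

Evaluating \eqref{charge} at $x=\pm1$ instead, we find
$$\frac{2Q}{w(\pm1)}=s(1-\alpha\beta)-4K+8\alpha\beta\pm(s-4)(\alpha-\beta).$$
Since $(s-6)(\alpha-\beta)=0$, we have $Q=0$ iff $\alpha=\beta=a$ and
$s(1-a^2)=4K-8a^2$. By \eqref{answer}, the last condition is
$$4a(3+a^2)=k(3+6a^2-a^4).$$
In terms of $z=\sqrt{u/v}=(1+a)/(1-a)$, it reads
$$(k-2)z^4+2(k-1)z^3+2(k+1)z+k+2=0 .$$
There is no positive root if $k\geq2$. If $k=1$, the equation is $z^4=4z+3$,
which has exactly one positive root, and this root exceeds $1$. For the
corresponding $a$, formula \eqref{answer} becomes
$$P=(1-x^2)\,\frac{3-a^2-a^2(1+a^2)x^2}{3+a^2},$$
and \eqref{ansatz} is Page's metric \cite{page}, up to scale.

To find the root, note that the number $m$ of Theorem \ref{einstein} satisfies
$4m^3+3m=1$. The quartic can therefore be written as
$(z^2+2m)^2=4m\big(z+\frac1{2m}\big)^2$, which gives
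$z=m^{1/2}+\sqrt{m^{-1/2}-m}$. Its square is the stated value of $u/v$.
Together with Lemma \ref{bach}, this proves Theorem \ref{einstein}.

\end{document}
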